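\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\ten}{\otimes}
\nc{\map}{\longrightarrow}
\nc{\eps}{\varepsilon}
\nc{\opp}{{\operatorname{opp}}}
\nc{\Hom}{\operatorname{Hom}}
\nc{\End}{\operatorname{End}}
\nc{\Ext}{\operatorname{Ext}}
\nc{\BAR}{\operatorname{Bar}}
\nc{\tr}{\operatorname{tr}}
\nc{\ad}{\operatorname{ad}}
\nc{\oppA}{A^{\sharp}}
\nc{\uB}{\underline{B}}
\nc{\oA}{\overline{A}}
\nc{\oN}{\overline{N}}
\nc{\oS}{\overline{S}}
\nc{\fg}{\mathfrak{g}}
\nc{\fb}{\mathfrak{b}}
\nc{\fn}{\mathfrak{n}}
\nc{\ssn}{\subsection{}}
\nc{\sssn}{\subsubsection{}}
\nc{\Lemma}{\textbf{Lemma:}\ }
\nc{\Theorem}{\textbf{Theorem:}\ }
\nc{\Prop}{\textbf{Proposition:}\ }
\nc{\Def}{\textbf{Definition:}\ }
\nc{\Rem}{\textbf{Remark:}\ }
\nc{\Ex}{\textbf{Example:}\ }
\nc{\dok}{\smallskip\noindent\textbf{Proof.}\ }

\title{Bar duality and semiinfinite cohomology via the semiregular coring}
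\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $A=B\ten N$ be a graded algebra with a triangular decomposition.
In [Ar2] Arkhipov attaches to it a DG-algebra $D(A,B)$ of relative bar
cochains and states three theorems.
\begin{itemize}
\item \emph{Bar duality} ([Ar2], 2.4.7). The relative bar constructions are
equivalences between derived categories of $A$-modules and of
$D(A,B)$-modules.
\item \emph{The twice dual algebra} ([Ar2], 3.4.3). The algebra $\oppA$
whose bar dual is $D(A,B)^\opp$ is the algebra $A^\natural$ of endomorphisms
of the semiregular module generated by $B$ and $N$.
\item \emph{Semiinfinite cohomology} ([Ar2], 3.6.2). The standard
semiinfinite complex of [Ar1] computes $\Ext$ over $D(A,B)$.
\end{itemize}
The arguments there go through a double bar construction, spectral sequences
and a homotopy model of the derived category. Several key lemmas are stated
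without proof. We give short self-contained proofs of all three theorems.

\ssn
The idea is to regard the semiregular module $S=\Hom_B(A,B)$ as a coring over
$B$ with a grouplike element $g$. Its cobar construction is $D(A,B)^\opp$.
On a DG-module $X$ over this algebra \emph{let $g$ act as the differential}.
The Leibniz rule and $d^2=0$ then say that all of $S$ acts on $X$ and that
$\Delta(S)$ acts by zero. Such an action defines a differential on the
coinduced module $S\ten_BX$, and this gives the inverse functor.

Bar duality now follows from one contracting homotopy and one look at the top
degree. The second theorem says that a coring is a bimodule over its left and
right duals. The third is the adjunction between the two functors.

\ssn
The first theorem is proved in Section 2 under exactly the hypotheses of
[Ar2]. The other two presuppose that $\oppA$ exists, and in Section 3 we prove
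them whenever it does. Contrary to [Ar2], 3.3.3, it need not exist. We give a
counterexample and a necessary and sufficient condition. In Section 4 we check
this condition for enveloping algebras and recover the critical cocycle.

\ssn
The tools are not new. Corings and their two duals are due to Sweedler [Sw],
and the correspondence between corings with a grouplike element and DG tensor
algebras is due to Roiter ([R], see [Br], Theorem 3). The two duals of a
coring are also known as its Burt--Butler algebras [BB]. For their relation to
Ringel and Koszul duality see [BK], [BCKK]. Our adjunction is a relative form
of the usual one given by a twisting cochain (see [P2]), and the device of
treating the differential as an extra generator comes from Positselski [P1],
[P3].

The closest earlier work is relative nonhomogeneous Koszul duality ([P1],
Chapter 11, and [P3]). It is far more general, and it rests on the theory of
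Koszul rings over a base and on derived categories of the second kind. We need
neither. Extra hypotheses for the construction of $\oppA$ appear in [Se], 2.2,
in [P1], Appendix B, and in [BP], 3.5. The last two use the coalgebra $N^*$ and
a product on $S$, where we use a coproduct on $S$ over $B$. For Lie algebras
the semiregular bimodule is treated directly in [V] and [So]. Our contribution
is the reduction of the three theorems to elementary properties of the coring
$S$. The proofs use no result from the papers just listed.

\subsection{Conventions}
The base field is $k$. Complexes have a cohomological degree $p$ and an
internal degree $j$. Signs depend on $p$ only, while ``bounded above'' and
``bounded below'' refer to $j$ only. By $\Hom$ we mean the direct sum of the
spaces of homogeneous maps, and $V^*=\Hom_k(V,k)$ carries the transposed
differential.

The opposite of a DG-algebra $D$ has the reversed product and the differential
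$(-1)^{p+1}d$ in degree $p$. Multiplication by $(-1)^{p(p+1)/2}$ identifies it
with the usual opposite. The same rule turns right DG-modules over $D$ into
left DG-modules over $D^\opp$.

\section{Relative bar construction as a cobar construction}

\ssn\label{setup}
We call $(A,B,N)$ \emph{triangular} if $B=\bigoplus_{j\le0}B_j$ and
$N=k\oplus\oN$, $\oN=\bigoplus_{j>0}N_j$, are graded subalgebras of the
$\mathbb Z$-graded algebra $A$, every $N_j$ is finite dimensional, and both
multiplication maps $B\ten N\to A$ and $N\ten B\to A$ are bijective. Fix such a
triple. Put $\uB=A\ten_Nk\cong B$ and $\oA=A/B$. Tensor powers of $A$ and
$\oA$ are taken over $B$.

For a subalgebra $C\subset A$ and a complex $M$ of left $A$-modules,
$$
\BAR(A,C,M)=\bigoplus_{q\ge0}A\ten_C(A/C)^{\ten_Cq}\ten_CM[q]
$$
is the normalized bar resolution. For a complex of left, respectively right,
$A$-modules set
\begin{align*}
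D^\downarrow M&=\Hom_A(\BAR(A,B,\uB),M)=\textstyle\bigoplus_q
 \Hom_B(\oA^{\ten q},M),\\
D^\uparrow M&=M\ten_A\BAR(A,B,\uB)=\textstyle\bigoplus_q M\ten_B\oA^{\ten q}.
\end{align*}
Here $M$ is bounded above in the first line and bounded below in the second.
Put $D=D(A,B)=D^\downarrow\uB$. The formula $(ff')(w\ten w')=f(wf'(w'))$
defines a product on $D$ and a right action on $D^\downarrow M$. The formula
$f\cdot(m\ten w\ten w')=m\ten wf(w')$ defines a left action on $D^\uparrow M$.
The DG-module signs, implicit in [Ar2], are fixed in \ref{cobar} and
\ref{dual}.

A complex satisfies condition (D), respectively (U), if for some $r\ge1$ and
$t$ it is supported in the cone $|p|+rj\le t$, respectively $|p|-rj\le t$.
(These are the cones of [Ar1], 3.2. In [Ar2], 2.3, the two degrees are
interchanged by a misprint.) We write $\mathcal D^\downarrow$ and
$\mathcal D^\uparrow$ for the localizations by quasiisomorphisms of the
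categories of complexes or DG-modules satisfying (D) and (U).

\sssn\label{equiv}
\Theorem The functors $D^\downarrow$ and $D^\uparrow$ preserve
quasiisomorphisms and induce equivalences of triangulated categories
\begin{align*}
\text{(i)}\quad&\mathcal D^\downarrow(\text{left $A$-modules})\map
 \mathcal D^\downarrow(\text{right DG-modules over }D),\\
\text{(ii)}\quad&\mathcal D^\uparrow(\text{right $A$-modules})\map
 \mathcal D^\uparrow(\text{left DG-modules over }D).
\end{align*}

We first rewrite the definitions in terms of a coring.

\ssn\label{coring}
Let $S=\Hom_B(A,B)$ be the $A$-$B$ bimodule of left $B$-linear maps, with
$(asb)(a')=s(a'a)b$. Embed $N^*$ in $S$ by $\phi(bn)=b\phi(n)$. Choose a
homogeneous basis $\{n_i\}$ of $N$ with $n_0=1$, and put $g=n_0^*$. Thus
$g:A\to\uB$ is the projection.

A homogeneous map $N\to B$ kills $N_j$ for $j\gg0$, so $S=N^*\ten B$ as a
right $B$-module. Hence for any graded left $B$-module $X$ the $A$-linear map
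\begin{equation}\label{coind}
S\ten_BX=N^*\ten X\map\Hom_B(A,X),\qquad s\ten x\mapsto(a\mapsto s(a)x),
\end{equation}
is injective, and its image consists of the maps that kill $N_j$ for $j\gg0$.
It is bijective if $X$ is bounded above.

For a left $A$-module $M$ bounded above, the map $m\mapsto(a\mapsto am)$
therefore gives a natural $A$-linear map
$$
\rho:M\to S\ten_BM,\qquad
\rho(m)=\sum_in_i^*\ten n_im=:m_{(-1)}\ten m_{(0)}.
$$
It is characterized by $am=m_{(-1)}(a)m_{(0)}$. For $M=S$ we write
$\Delta s=s_{(1)}\ten s_{(2)}$ instead of $\rho(s)$, and we put $\eps(s)=s(1)$.
Both $\Delta$ and $\eps$ are maps of $B$-bimodules. Naturality of $\rho$,
applied to the map $\rho$ itself, gives $(\Delta\ten1)\rho=(1\ten\rho)\rho$.
The formula for $\rho$ gives
$$
(\eps\ten1)\rho=1,\qquad(1\ten\eps)\Delta=1,\qquad\Delta g=g\ten g,
\qquad\eps(g)=1.
$$
In other words, $S$ is a $B$-coring with a grouplike element $g$. We have
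$S=gB\oplus\oS$, where $\oS=\ker\eps=\oN^*\ten B$.

Every homogeneous $A$-linear map $M\to\Hom_B(A,X)$ lands in the image of
\eqref{coind}, because $N_jm=0$ for $j\gg0$. So for arbitrary $X$
\begin{equation}\label{adj0}
\Hom_A(M,S\ten_BX)=\Hom_B(M,X),\qquad u\mapsto(\eps\ten1)u,\quad
\varphi\mapsto(1\ten\varphi)\rho .
\end{equation}

\ssn\label{cobar}
Let $T=T_B(S)$ be the tensor algebra, with $S$ in cohomological degree $1$,
and let $E=T_B(\oS)\subset T$. Let $(M,d_M)$ be a complex of left $A$-modules
bounded above. Define a $B$-linear odd derivation $\partial$ of $T$ and of the
module $T\ten_BM$ by
$$
\partial s=-\Delta s,\qquad\partial m=d_Mm-\rho(m).
$$
Coassociativity gives $\partial^2=0$, and $\partial g=-g^2$. So
$d=\partial+[g,-]$ makes $T$ a DG-algebra, and $d=\partial+g$ makes $T\ten_BM$
a DG-module over it.

Iterating \eqref{coind} identifies $S^{\ten q}\ten_BM$ with
$\Hom_B(A^{\ten q},M)$ by the rule
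$$
(s\ten f)(a_q\ten\dots\ten a_1)=f(a_q\ten\dots\ten a_2s(a_1)).
$$
The subspace $\oS^{\ten q}\ten_BM$ corresponds to the normalized cochains
$\Hom_B(\oA^{\ten q},M)$. Inserting $g$, applying $\Delta$ and applying $\rho$
are transposed to the three kinds of faces of the bar complex: the action of
$a_1$ on $\uB$, the product $a_{i+1}a_i$, and the action of the leftmost factor
on $M$. Thus $d$ is the transposed bar differential, with signs counted from
the right, plus $(-1)^qd_M$. In particular it preserves normalized cochains.
Taking $M=\uB$ and comparing products, we obtain
$$
E=D^\opp,\qquad D^\downarrow M=E\ten_BM .
$$
From now on we regard right DG-modules over $D$ as left DG-modules over $E$.
We call $E$ the cobar algebra of $S$. On generators its differential is
\begin{equation}\label{dgen}
db=gb-bg\quad(b\in B),\qquad ds=gs+sg-\Delta s\quad(s\in\oS).
\end{equation}

\subsection{Proof of Theorem \ref{equiv}}

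\sssn\label{key}
\Lemma Let $X$ be any left DG-module over $E$.

(i) Setting $gx:=dx$ extends the action of $E$ to an action of $T$, in which
$\Delta(S)$ acts by zero. Hence
$$
GX:=S\ten_BX,\qquad\delta(s\ten x):=s_{(1)}\ten s_{(2)}x,
$$
is a complex of $A$-modules, with the cohomological grading of $X$.

(ii) For $M$ bounded above there is a natural isomorphism of complexes
$$
\Hom_E(D^\downarrow M,X)=\Hom_A(M,GX).
$$

\dok (i) Since $S=gB\oplus\oS$, we have defined a map $S\ten_BX\to X$. It is
left $B$-linear, because by \eqref{dgen} the element $bg=gb-db$ sends $x$ to
$d(bx)-(db)x=b\,dx$. So $T$ acts on $X$. The element $\Delta(gb)=g^2b$ acts by
zero as $d^2=0$. For $s\in\oS$, \eqref{dgen} and the Leibniz rule give
$$
(\Delta s)x=d(sx)+s\,dx-(ds)x=0 .
$$
The map $\delta$ is $A$-linear since $\Delta$ is, and
$\delta^2(s\ten x)=s_{(1)}\ten(\Delta s_{(2)})x=0$.

(ii) By \eqref{adj0} both sides equal $\Hom_B(M,X)$. On the right, the
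differential of a map $\varphi$ of degree $p$ is
$$
m\mapsto m_{(-1)}\varphi(m_{(0)})-(-1)^p\varphi(d_Mm).
$$
On the left, substitute $dm=g\ten m-\rho(m)+d_Mm$. The term $g\varphi(m)$
cancels against $d\varphi(m)$, and the same expression remains. \qed

\smallskip
The unit of this adjunction is $\rho:M\to S\ten_BM\subset GD^\downarrow M$. The
counit $D^\downarrow GX\to X$, for $X$ bounded above, is
$e\ten s\ten x\mapsto e\,\eps(s)x$.

\sssn\label{unit}
\Lemma For $M$ bounded above the unit is a quasiisomorphism.

\dok An element $s\in S$ acts on $y\in D^\downarrow M\subset T\ten_BM$ by
$y\mapsto s\ten y+\eps(s)\partial y$, as one sees for $s\in\oS$ and for $s=g$.
Therefore on $GD^\downarrow M\subset T\ten_BM$ we have
\begin{equation}\label{isbar}
\delta(s\ten y)=\Delta s\ten y+s\ten\partial y=-\partial(s\ten y).
\end{equation}
So, up to shift, the cone of the unit is the subcomplex
$W=M\oplus(S\ten_BD^\downarrow M)$ of $(T\ten_BM,\partial)$. Put $h(m)=0$ and
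$h(s\ten y)=\eps(s)y$. This map preserves $W$, since
$D^\downarrow M\subset W$. The counit identity gives $\partial h+h\partial=-1$.
\qed

\sssn\label{top}
\Lemma A DG-module $X$ bounded above is acyclic if and only if $GX$ is.

\dok Identify $GX$ with $\Hom_k(N,X)$ by \eqref{coind}. Then
\begin{equation}\label{delta}
(\delta f)(n)=\sum_in_i^*f(n_in)=d(f(n))+\sum_{i\ne0}n_i^*f(n_in).
\end{equation}
Hence the maps vanishing on $N_{>l}$ form a subcomplex for every $l$. In
internal degree $j$ this gives a finite filtration of $(GX)_j$ with quotients
$N_l^*\ten X_{j+l}$, $l\ge0$. If $X$ is acyclic, so are all the quotients. If it
is not, take the largest $j$ with $H(X_j)\ne0$. Then
$H((GX)_j)=H(X_j)\ne0$. \qed

\sssn\label{end}
Both $D^\downarrow$ and $G$ commute with shifts and cones. By Lemma \ref{top},
$G$ preserves and reflects quasiisomorphisms between objects bounded above.
Lemma \ref{unit} then shows that \emph{$D^\downarrow$ preserves
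quasiisomorphisms between all complexes bounded above}. The composite
$GX\to GD^\downarrow GX\to GX$ of the unit and $G(\text{counit})$ is the
identity, so the counit is a quasiisomorphism too.

Finally, as bigraded spaces $GX=N^*\ten X$ and
$D^\downarrow M=\bigoplus_q(\oN^*)^{\ten q}\ten M[-q]$. Since
$(\oN^*)^{\ten q}$ lies in internal degrees $\le-q$, both functors preserve
(D). This proves (i).

\sssn\label{dual}
We obtain (ii) by transposition. Write the action of $D=E^\opp$ on a left
DG-module $Y$ on the right, and put $yg:=dy$. Then $Y^*$ is a left DG-module
over $E$, with $(e\xi)(y)=\xi(ye)$. The functor $*$ is exact and faithful, and
$Y$ satisfies (U) if and only if $Y^*$ satisfies (D). For a complex $M$ of
right $A$-modules bounded below, tensor-Hom adjunction gives
$(D^\uparrow M)^*=D^\downarrow(M^*)$. We normalize the signs in $D^\uparrow M$
by this equality.

For $Y$ bounded below put
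$$
G'Y=Y\ten_BA=Y\ten N,\qquad\delta(y\ten n)=\sum_iyn_i^*\ten n_in .
$$
The sum is finite. By \eqref{delta}, $(G'Y)^*=G(Y^*)$, so $G'Y$ is a complex of
right $A$-modules. By \eqref{isbar},
\begin{equation}\label{bar}
G'D^\uparrow M=\textstyle\bigoplus_qM\ten_B\oA^{\ten q}\ten_BA
=\BAR(A^\opp,B^\opp,M)
\end{equation}
as a complex. Its augmentation $G'D^\uparrow M\to M$ has the unit of $M^*$ as
its transpose. The map $Y\to D^\uparrow G'Y$ given by the finite sum
$$
y\mapsto\sum_{q\ge0}\ \sum_{i_1,\dots,i_q\ne0}
(yn_{i_1}^*\cdots n_{i_q}^*\ten1)\ten n_{i_q}\ten\dots\ten n_{i_1}
$$
has the counit of $Y^*$ as its transpose. Hence both natural maps are morphisms
and quasiisomorphisms. In the same way $D^\uparrow$ and $G'$ preserve (U) and
quasiisomorphisms. They commute with shifts and cones, and (ii) follows. \qed

\section{The twice dual algebra and semiinfinite cohomology}

\ssn
The subspace $N^*\subset S$ is a left $N$-submodule, so there is a map of
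$A$-modules
$$
\sigma:\ A\ten_NN^*=B\ten N^*\map S,\qquad a\ten\phi\mapsto a\phi .
$$
Suppose that $\sigma$ is bijective. Then $N$ acts on $S$ on the right through
its action $(\phi n)(n')=\phi(nn')$ on $N^*$. This action and the right action
of $B$ commute with $A$. Let $R$ be the algebra of right operators that they
generate, and put $A^\natural=R^\opp\subset\End_A(S)$.

\sssn
\Def (cf.\ [Ar2], 3.3) A \emph{twice dual algebra} of $A$ is a triangular
triple $(\oppA,B^\opp,N^\opp)$ together with an isomorphism of DG-algebras
$D(\oppA,B^\opp)\cong D(A,B)^\opp$ that is the identity on $B$ and on $\oN^*$.

\sssn\label{sharp}
\Theorem (i) If $\oppA$ is a twice dual algebra, then $\sigma$ is bijective and
$\oppA\cong A^\natural$, by an isomorphism that is the identity on $B^\opp$ and
$N^\opp$.

(ii) Conversely, if $\sigma$ is bijective and $(A^\natural,B^\opp,N^\opp)$ is
triangular, then $A^\natural$ is a twice dual algebra.

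\dok Let $(R',B,N)$ be any triangular triple, and apply \ref{coring} to
$R'^{\,\opp}$ with left and right exchanged. We obtain the $B$-$R'$ bimodule
$S'$ of right $B$-linear maps $R'\to B$, written $r\mapsto\langle s,r\rangle$.
It equals $B\ten N^*$ as a left $B$-module. It is a $B$-coring with grouplike
element $g$, and its coproduct is characterized by
\begin{equation}\label{right}
sr=s_{(1)}\langle s_{(2)},r\rangle .
\end{equation}
By \eqref{dgen}, exchanging left and right in a coring replaces its cobar
algebra by the opposite one. So the cobar algebra of $S'$ is
$D(R'^{\,\opp},B^\opp)$, while that of $S$ is $D(A,B)^\opp$.

Formulas \eqref{dgen} also recover a coring from its cobar algebra: we have
$S=gB\oplus E^1$, $bg=gb-db$, $\Delta g=g\ten g$, and $\Delta s=gs+sg-ds$ for
$s\in E^1$. Thus \emph{$R'^{\,\opp}$ is twice dual to $A$ if and only if there
is an isomorphism of corings $S'\cong S$ that is the identity on $N^*$.}

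(i) Take $R'=(\oppA)^\opp$ and identify $S'$ with $S$. Then $S=B\ten N^*$, so
$\sigma$ is bijective. The action \eqref{right} commutes with that of $A$,
since by coassociativity
$$
(as)r=s_{(1)}(a)\,s_{(2)}\,\langle s_{(3)},r\rangle=a(sr).
$$
It is faithful, since $\eps(sr)=\langle s,r\rangle$. The subalgebra $B$ acts by
right multiplication, and $N$ acts on the $A$-generating subspace $N^*$ by
$(\phi n)(n')=\phi(nn')$. These two subalgebras generate $R'$, so $R'=R$.

(ii) Take $R'=R$ and define $\kappa:S\to S'$ by
$\langle\kappa s,r\rangle=\eps(sr)$. This is a map of $B$-$R$ bimodules that
preserves the counit. It is the identity on $N^*$, because
$\eps(\phi nb)=\phi(n)b$. It is bijective, because both sides equal
$B\ten N^*$. Each $r\in R$ is $A$-linear, so $\Delta(sr)=s_{(1)}\ten s_{(2)}r$.
Applying $1\ten\eps$ gives \eqref{right}, so $\kappa$ preserves the coproduct.
\qed

\sssn
\Ex A twice dual algebra need not exist. In
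$k\langle z_1,z_2\rangle[t,t^{-1}]$, with $t$ central of degree $1$ and
$\deg z_i=0$, let $N$ be generated by the $x_i=z_it$ and $B$ by the
$y_i=z_it^{-1}$. Let $A$ be generated by both. Then $x_iy_l=y_ix_l$. Every
monomial of $A$ factors uniquely into an $x$-word and a $y$-word, in either
order, so $(A,B,N)$ is triangular.

For a nonempty $x$-word $n$ we have $ny_1=y_in'$, where $n'$ is an $x$-word
ending in $x_1$. Hence $y_1x_2^*=0$ in $\oS$. As $B$ is a domain, neither $S$
nor $\oS$ is a free left $B$-module. But $A\ten_NN^*$ is free, and so is the
kernel of the counit of any $S'$ as above. So both 3.3.3 and 3.4.1 of [Ar2]
fail for this algebra.

\subsection{Semiinfinite cohomology}
Assume that $\oppA$ exists. Let $L$ be a complex of left $\oppA$-modules
satisfying (D), and let $M$ be a complex of right $A$-modules satisfying (U).
The cobar algebra attached to $\oppA$ is $D=D(A,B)$. So $D^\downarrow_{\oppA}L$
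and $D^\uparrow_AM$ are both left DG-modules over $D$. Following [Ar2], 3.6.1,
set
$$
\Ext_A^{\frac\infty2+\bullet}(L,M)=
\Ext^\bullet_D(D^\downarrow_{\oppA}L,\ D^\uparrow_AM).
$$
This is computed in the derived category of all DG-modules and summed over the
shifts of the internal grading.

\sssn\label{semi}
\Theorem $\Ext_A^{\frac\infty2+\bullet}(L,M)$ is the cohomology of the standard
complex
$$
\Hom_{\oppA}\bigl(\BAR(\oppA,N^\opp,L),\ \BAR(A^\opp,B^\opp,M)\ten_AS\bigr).
$$

\dok Put $P=\BAR(\oppA,N^\opp,L)$ and $Y=D^\uparrow_AM$. By the proof of
Theorem \ref{sharp}, the coring of $\oppA$ is $S$ with left and right exchanged.
So the functor $G$ for $\oppA$ sends $Y$ to $Y\ten_BS$, with the differential
$$
y\ten s\mapsto ys_{(1)}\ten s_{(2)}=\sum_iyn_i^*\ten n_is .
$$
This complex is $G'Y\ten_AS$, which by \eqref{bar} is
$\BAR(A^\opp,B^\opp,M)\ten_AS$. Since $P$ is bounded above, Lemma \ref{key}(ii)
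identifies the standard complex with $\Hom_D(D^\downarrow_{\oppA}P,Y)$. By
\ref{end}, the map $D^\downarrow_{\oppA}P\to D^\downarrow_{\oppA}L$ is a
quasiisomorphism. It remains to show that $D^\downarrow_{\oppA}P$ is
homotopically projective.

The $B^\opp$-module $P$ is free on $V=\bigoplus_q(B/k)^{\ten q}\ten L[q]$, so
$D^\downarrow_{\oppA}P$ is free on $V$ as a graded $D$-module. The space $V$ is
bounded above. Each $V_j$ involves only $L_{\ge j}$, so its cohomological
degrees have an upper bound. Hence the bidegrees of $V$ are well ordered by
decreasing $j$ and then by decreasing $p$.

Now $D$ lies in internal degrees $\le0$, and its part of internal degree $0$
lies in cohomological degree $0$. So the differential of a generator involves
only earlier generators. A nullhomotopy of any closed map to an acyclic
DG-module can therefore be constructed generator by generator, by transfinite
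induction. \qed

\sssn
\Rem This is the standard complex of [Ar1], 3.3.6, and the one used in the
proof in [Ar2]. The display preceding [Ar2], 3.6.2, has $B$ and $N$
interchanged. That is a misprint: for $A=N=k[x]$ and $L=M=k$ it would give
zero, whereas the semiinfinite $\Ext$ is $\operatorname{Tor}^N(k,k)$.

\section{The twice dual of a universal enveloping algebra}

This section is not needed for the three theorems. It shows that $\oppA$ exists
in the examples of [Ar2], and it reproves [Ar2], 4.4.2.

\ssn
Let $\fg$ be a graded Lie algebra with finite dimensional components, and put
$\fn=\fg_{>0}$, $\fb=\fg_{\le0}$. Let $\omega$ be a 2-cocycle of degree zero
vanishing on $\fb\times\fb$. Let $A=U_\omega(\fg)$ be generated by $\fg$ with
the relations $uv-vu=[u,v]+\omega(u,v)$. By the PBW theorem it is triangular,
with $B=U(\fb)$ and $N=U(\fn)$.

Choose a homogeneous basis $\{x_l\}$ of $\fn$, and denote the projections of
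$u\in\fg$ by $u_\fn$ and $u_\fb$. The critical cocycle $\omega_0$ vanishes on
$\fn\times\fn$ and $\fb\times\fb$, and
$$
\omega_0(x,y)=\sum_lx_l^*\bigl([x,[y,x_l]_\fb]_\fn\bigr)\qquad
(x\in\fn,\ y\in\fb).
$$

\sssn
\Prop The twice dual algebra of $U_\omega(\fg)$ exists and is isomorphic to
$U_{-\omega-\omega_0}(\fg)$.

\dok Let $B_{[m]}$ be the PBW filtration. For a homogeneous $b\in B_{[m]}$ put
$B'=B_{[m-1]}+(B_{[m]})_{>\deg b}$. Commuting elements of $\fn$ past $b$ one at
a time gives $nb-bn\in B'N$ for all $n\in N$. Hence
$b\phi-\phi b\in N^*\ten B'$ for $\phi\in N^*$. The pair $(m,-\deg b)$ decreases
lexicographically here, so $\sigma:B\ten N^*\to N^*\ten B$ is the flip composed
with a locally unipotent operator. In particular it is bijective.

Let $J\subset N^*$ be the annihilator of $k+\fn$. Then $JB$ consists of the
elements of $S$ that vanish on $k+\fn$. It is a left $B$-submodule, because
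$(k+\fn)B\subset B(k+\fn)$. Local unipotence gives $JB=BJ$.

Fix $x\in\fn$ and $y\in\fb$. The map $\xi(s)=\eps(sx)$ is left $B$-linear, and
$\xi(\phi)=\phi(x)$ on $N^*$. So it kills $BJ=JB$. Lift the $x_l^*$ to $\oN^*$.
For $\lambda\in\oN^*$ choose $\lambda^y\in\oN^*$ that restricts to
$\lambda([-,y]_\fn)$ on $\fn$. Evaluating on $k+\fn$, we find that modulo $JB$
$$
y\lambda\equiv\lambda y+\lambda^y,\qquad
yg\equiv gy+\sum_lx_l^*\cdot\bigl([x_l,y]_\fb+\omega(x_l,y)\bigr).
$$
Apply $\xi$ to the first congruence, and then to the second using the first
result:
$$
\xi(\lambda y)=\lambda(x)y-\lambda([x,y]_\fn),\qquad
\xi(gy)=-[x,y]_\fb-(\omega+\omega_0)(x,y).
$$
By \eqref{adj0} and $S=BN^*$, an element $r\in R$ is determined by the values
$\eps(\phi r)$, $\phi\in N^*$. Since
$\eps(\phi(xy-yx))=\phi(x)y-\xi(\phi y)$, the last two formulas say that
$$
xy-yx=[x,y]+(\omega+\omega_0)(x,y)\quad\text{in }R .
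$$
So $U_{\omega+\omega_0}(\fg)=N\ten B$ maps onto $R$. This map is injective,
because $\eps(\phi nb)=\phi(n)b$. Thus $R$ is triangular, and by Theorem
\ref{sharp} the twice dual algebra is $R^\opp$. The map $u\mapsto-u$ on $\fg$
identifies it with $U_{-\omega-\omega_0}(\fg)$. \qed

\section*{References}
\begingroup\parindent=0pt\parskip=2pt

[Ar1] S.~Arkhipov. \textit{Semiinfinite cohomology of quantum groups.}
arXiv:q-alg/9601026.

[Ar2] S.~Arkhipov. \textit{Semiinfinite cohomology of associative algebras and
bar duality.} arXiv:q-alg/9602013.

[BB] W.~L.~Burt, M.~C.~R.~Butler. \textit{Almost split sequences for bocses.}
CMS Conf. Proc. \textbf{11} (1991), 89--121.

[BCKK] T.~Brzezi\'nski, T.~Conde, S.~Koenig, J.~K\"ulshammer.
\textit{Comparing self-dual corings, Frobenius corings and Ringel
self-duality.} arXiv:2608.03299.

[BK] A.~Bodzenta, J.~K\"ulshammer. \textit{Ringel duality as an instance of
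Koszul duality.} arXiv:1701.06222.

[BP] R.~Bezrukavnikov, L.~Positselski. \textit{On semi-infinite cohomology of
finite dimensional graded algebras.} arXiv:0803.3252.

[Br] T.~Brzezi\'nski. \textit{Flat connections and (co)modules.}
arXiv:math/0608170.

[P1] L.~Positselski. \textit{Homological algebra of semimodules and
semicontramodules.} arXiv:0708.3398.

[P2] L.~Positselski. \textit{Two kinds of derived categories, Koszul duality,
and comodule-contramodule correspondence.} arXiv:0905.2621.

[P3] L.~Positselski. \textit{Relative nonhomogeneous Koszul duality.}
arXiv:1911.07402.

[R] A.~V.~Roiter. \textit{Matrix problems and representations of BOCS's.}
Lecture Notes in Math. \textbf{831} (1980), 288--324.

[Se] A.~Sevostyanov. \textit{Semi-infinite cohomology and Hecke algebras.}
arXiv:math/0004139.

[So] W.~Soergel. \textit{Character formulas for tilting modules over Kac--Moody
algebras.} Represent. Theory \textbf{2} (1998), 432--448.

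[Sw] M.~Sweedler. \textit{The predual theorem to the Jacobson--Bourbaki
theorem.} Trans. Amer. Math. Soc. \textbf{213} (1975), 391--406.

[V] A.~Voronov. \textit{Semi-infinite homological algebra.} Invent. Math.
\textbf{113} (1993), 103--146.

\endgroup
\end{document}
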